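\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Morse Index of Closed $p$-Elastic Curves in $\mathbb{S}^2$\\ and a Sharp Energy Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent For every $p\in\mathbb{R}$, we determine the signature of the second variation at all non-circular closed $p$-elastic curves in $\mathbb{S}^2$. Suppose that such a curve winds $n$ times around its axis in $m$ periods of its curvature. Then its nullity is three, and it has exactly $2(m-n)-1$ directions of increasing energy if $p\in(0,1)$, or of decreasing energy if $p=2$. Consequently, for $p\in(0,1)$ the only local extrema of the energy are the once and twice covered critical circles, which are local maxima. We also prove that the critical circle is the absolute maximizer among simple convex curves. This follows from a sharp inequality which settles the two-dimensional case of a conjecture of Besau and Werner. Finally, we classify the closed convex $p$-elastic curves of the hyperbolic plane for every $p>1$ and compute their index.
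\\

\noindent\emph{Keywords:} closed curves, floating area, Morse index, $p$-elastic curves, stability.
\end{abstract}

\section{Introduction}

The search for curves which extremize an integral of their curvature is as old as the Calculus of Variations. The family of functionals
$$\Th_p(\gamma):=\int_\gamma\kappa^p\,ds$$
goes back to the correspondence between D. Bernoulli and L. Euler, and its critical points are now called $p$-elastic curves. Besides the bending energy ($p=2$), it contains the length ($p=0$), the total curvature ($p=1$) and the equi-affine length of W. Blaschke ($p=1/3$). An account of its history and applications may be found in \cite{GPT}.

In the round sphere $\mathbb{S}^2$, the case $p=2$ was treated by Langer and Singer \cite{LS}, who classified the closed critical curves and proved that only geodesics are stable. Other exponents were considered in \cite{AGM}, and the closed critical curves for $p=1/2$ were classified in \cite{AGP}.

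Arbitrary real exponents were studied by Gruber, P\'ampano and Toda \cite{GPT}. They showed that non-circular closed examples require $p=2$ or $p\in(0,1)$. For $p\in(0,1)$, they obtained one for each pair of relatively prime natural numbers with $m<2n<\sqrt2\,m$, and they proved that all closed critical curves are unstable, because the second variation in the direction of the unit normal is negative. They also conjectured that this second variation and the angular progression are monotone functions of the constant of integration. Recently, Montaldo, Oniciuc, Ratto and Siffert \cite{MORS} recognized the angular progression as a period whose monotonicity had been proved by Otsuki \cite{O2}, and deduced the classification for $p=(d-2)/(d+1)$ with $d\geq3$ an integer. Otsuki's theorem covers all $p\in(0,1)$.

Instability leaves the variational nature of these curves undecided. For $p\in(0,1)$ the energy density is concave in $\kappa$, so rapidly oscillating variations always lower the energy. What must be determined is the number of directions which raise it and, in particular, which curves are local or absolute maximizers.

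The last question also arises in convex geometry, where $\Th_{1/3}$ is the floating area of a convex body in $\mathbb{S}^2$. Besau and Werner \cite{BW1,BW2} conjectured, in every dimension, that geodesic balls maximize the floating area and its $L_p$ versions among convex bodies of a given volume. In $\mathbb{S}^2$ their conjecture concerns $\Th_p$ for $p\in[1/3,1)$. The case $p=1/3$ was verified for smooth symmetric bodies in \cite{BHLL}, and Yang and Qu \cite{YQ} obtained it under the assumption that a maximizing curve exists.

The present work answers these questions. Section 2 collects the conservation laws, and Section 3 gives the classification of closed $p$-elastic curves (Theorem \ref{classification}). We do not claim this classification as new, since it follows from \cite{LS} and, by the argument of \cite{MORS}, from \cite{O2}. We include a short proof because its formula for the derivative of the period is needed later. Section 4 contains the main result (Theorem \ref{index}): for $p\in(0,1)$, a non-circular closed $p$-elastic curve with winding number $n$ and $m$ periods has nullity three and exactly
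$$2(m-n)-1$$
directions of increasing energy. For $p=2$ the nullity is the same and this number is the Morse index. Multiple covers are included. In Section 5 we prove that every simple closed convex curve enclosing an area $A$ satisfies
$$\Th_{1/3}(\gamma)^3\leq A(2\pi-A)(4\pi-A)\,,\qquad \Th_p(\gamma)\leq2\pi\sqrt{p^p(1-p)^{1-p}}\quad\text{for all }p\in(0,1)\,,$$
and we establish the conjecture of Besau and Werner in $\mathbb{S}^2$ (Theorem \ref{sharp} and Remark \ref{bodies}).

Appendix A proves the conjecture of \cite{GPT} on the monotonicity of the second variation. Appendix B extends the classification and the index formula to the hyperbolic plane for every $p>1$. That classification was conjectured by P\'ampano, Samarakkody and Tran \cite{PST}, to whom we refer for the previously known cases.

\section{Critical Curves}

Throughout the paper we write $q:=1-p$. Let $\gamma$ be a smooth curve in the unit sphere $\mathbb{S}^2\subset\mathbb{R}^3$, parameterized by the arc length $s$. With $T=\gamma'$ and $N=\gamma\times T$, we have $T'=-\gamma+\kappa N$ and $N'=-\kappa T$. As in \cite{GPT}, a curve is called \emph{convex} if $\kappa>0$, and $\Th_p$ acts only on convex curves when $p\notin\mathbb{N}$.

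The first variation of $\Th_p$ in the direction $\phi N$ is $\int_\gamma\cE\phi\,ds$, where
$$\cE:=p\left(\kappa^{p-1}\right)''-q\,\kappa^{p+1}+p\,\kappa^{p-1}\,,$$
and $\gamma$ is a \emph{$p$-elastic curve} if $\cE=0$. Along any curve, critical or not, the Frenet equations give
\begin{equation}\label{Noether}
\cP'=\cE\,T\,,\qquad\text{where}\qquad\cP:=p\,\kappa^{p-1}\gamma+p\left(\kappa^{p-1}\right)'T+q\,\kappa^pN\,.
\end{equation}
Thus the \emph{momentum} $\cP$ of a $p$-elastic curve is constant, and so is $a:=|\cP|^2$.

By Theorem 2.4 of \cite{GPT}, a $p$-elastic curve with non-constant periodic curvature has $p\in(0,1)$ or $p=2$. We consider only these exponents in $\mathbb{S}^2$. For a $p$-elastic curve with non-constant curvature, put $\be:=\cP/\sqrt a$ and
$$x:=\langle\gamma,\be\rangle=\frac{p\,\kappa^{p-1}}{\sqrt a}\,,\qquad y:=\langle N,\be\rangle=\frac{q\,\kappa^p}{\sqrt a}\,,\qquad z:=\langle T,\be\rangle\,.$$
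Then $x^2+y^2+z^2=1$, $|x|<1$, and $x'=z$, $y'=-\kappa z$, $z'=\kappa y-x$.

If $p\in(0,1)$, we set $a_*:=p^pq^q$, $E:=a/a_*$ and $\kappa^2=(p/q)e^{-w}$, so that
\begin{equation}\label{xyz}
x^2=\frac{p\,e^{qw}}{E}\,,\qquad y^2=\frac{q\,e^{-pw}}{E}\,,\qquad z^2=1-\frac{U(w)}{E}\,,\qquad U(w):=p\,e^{qw}+q\,e^{-pw}\,.
\end{equation}
The function $U$ is strictly convex with minimum $U(0)=1$. Hence $E>1$, and $w$ oscillates between the two solutions $w_-<0<w_+$ of $U=E$. If $p=2$, we set $a_*:=0$. In this case $4(\kappa')^2=a-\kappa^4-4\kappa^2$, so $\kappa$ oscillates between two values $\pm\alpha$, where $a=\alpha^4+4\alpha^2$.

In both cases there is, up to isometries, one curve $\gamma_a$ for each $a>a_*$. We denote by $\varrho=\varrho(a)$ the least period of its curvature. As $a\to a_*$, the curvature converges smoothly to a constant solution, and linearizing $\cE=0$ there gives
\begin{equation}\label{limit}
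\kappa\to\sqrt{p/q}\,,\quad\varrho\to\pi\sqrt{2q}\quad\text{if }p\in(0,1)\,;\qquad\kappa\to0\,,\quad\varrho\to2\pi\quad\text{if }p=2\,.
\end{equation}
The circle of curvature $\sqrt{p/q}$ is the \emph{$p$-elastic circle}. Its length is $2\pi\sqrt q$.

The rotations about $\be$ are generated by $\be\times\gamma=yT-zN$. Therefore, the longitude $\psi$ of $\gamma_a$ around $\be$ satisfies
\begin{equation}\label{psi}
\psi'=\frac{y}{1-x^2}\,.
\end{equation}
We normalize the family so that $\be$ is fixed, $\psi(0)=0$, and $\kappa$ is maximal at $s=0$. Then $\gamma_a$ depends smoothly on $a$. The \emph{angular progression} and the energy of one period are
$$\Lambda_p(a):=\int_0^\varrho\psi'\,ds\,,\qquad\Xi_p(a):=\int_0^\varrho\kappa^p\,ds\,.$$
Observe that $\Lambda_p$ has the sign of $q$. The two functions are related as follows.

\begin{prop}\label{relation} Let $x_-<x_+$ be the extreme values of $x$ along $\gamma_a$. Then
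\begin{equation}\label{area}
\Lambda_p(a)=\frac{\Xi_p(a)}{\sqrt a}+2\sgn(q)\int_{x_-}^{x_+}\arccos\frac{|y|}{\sqrt{1-x^2}}\,dx\,,\qquad\Lambda_p'(a)=\frac{\Xi_p'(a)}{\sqrt a}\,.
\end{equation}
\end{prop}
\textit{Proof.} Write $y+iz=\sgn(q)\sqrt{1-x^2}\,e^{i\chi}$ with $|\chi|\leq\pi/2$. The function $\chi$ is smooth and periodic, and $\chi'=\kappa-x\psi'$. By \eqref{psi},
$$\psi'=y+x^2\psi'=y+x\kappa-x\chi'=\frac{\kappa^p}{\sqrt a}-x\chi'\,.$$
The first identity follows on integrating by parts over a period.

As a function of $(x,a)$, $|y|$ is a constant multiple of $|x|^{-p/q}a^{-1/(2q)}$. The integrand in \eqref{area} vanishes at $x_\pm$, so the derivative of the integral term with respect to $a$ is
$$\frac{1}{qa}\int_{x_-}^{x_+}\frac{y}{|z|}\,dx=\frac1{2qa}\int_0^\varrho y\,ds=\frac{\Xi_p(a)}{2a^{3/2}}\,.$$
This gives the second identity. \hfill$\square$

\section{Classification of Closed $p$-Elastic Curves}

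By Proposition \ref{relation}, the monotonicity of $\Lambda_p$ is equivalent to that of $\Xi_p$. For $p\in(0,1)$, the relation $x'=z$ and \eqref{xyz} give
\begin{equation}\label{I}
ds=\frac{q\sqrt p\,e^{qw/2}\,|dw|}{2\sqrt{E-U}}\,,\qquad\Xi_p=\sqrt{a_*pq}\;I(E)\,,\qquad I(E):=\int_{w_-}^{w_+}\frac{e^{(q-p)w/2}}{\sqrt{E-U(w)}}\,dw\,.
\end{equation}
We estimate $I'$ by moving the path of integration. Complex analysis was already applied to this period problem by Otsuki \cite{O1}.

\begin{lem}\label{contour} For $p\in(0,1)$ and $E>1$,
$$0<-2pq\,I'(E)\leq\sqrt{\frac{1+\sin\pi p}{E\sin\pi p}}\,.$$
\end{lem}
\textit{Proof.} The substitution $w\mapsto-w$ interchanges $p$ and $q$, so we may assume $p\leq1/2$. Suppose that $U(w)$ is real at $w=u+iv$, with $0<v\leq\pi$. Taking imaginary parts of $Ue^{ipv}$ and $Ue^{-iqv}$, we obtain
$$U\sin pv=p\,e^{qu}\sin v\,,\qquad U\sin qv=q\,e^{-pu}\sin v\,.$$
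Since $\sin pv>p\sin v$ and $\sin qv>q\sin v$, it follows that $U<\min\{e^{qu},e^{-pu}\}\leq1$. Thus the principal branch of $(E-U)^{-1/2}$ is holomorphic for $0<v\leq\pi$. Its boundary values on $\mathbb{R}\setminus[w_-,w_+]$ are purely imaginary, so $I$ is the real part of the integral over all of $\mathbb{R}$. The integrand decays exponentially as $u\to\pm\infty$, and we may replace $\mathbb{R}$ by $\mathbb{R}+i\pi$.

On this line $U=e^{-i\pi p}V(u)$, where
$$V(u):=q\,e^{-pu}-p\,e^{qu}\,,\qquad V'(u)=-2pq\,e^{(q-p)u/2}\cosh(u/2)\,.$$
Differentiating with respect to $E$, we find
$$I'(E)=-\frac12\re\int_{\mathbb{R}}\frac{ie^{-i\pi p}e^{(q-p)u/2}}{(E-e^{-i\pi p}V)^{3/2}}\,du=\frac1{2pq}\int_{\mathbb{R}}\sech(u/2)\,k'(u)\,du\,,$$
where $k(u):=\im\,(E-e^{i\pi p}V(u))^{-1/2}$. Let $d\sigma:=-d\sech(u/2)$, which is a probability measure on $(0,\infty)$. An integration by parts yields
\begin{equation}\label{Iprime}
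-2pq\,I'(E)=\int_0^\infty\left(k(-u)-k(u)\right)d\sigma(u)\,.
\end{equation}

Write $E-e^{i\pi p}V=Re^{-i\beta}$, so that $k=R^{-1/2}\sin(\beta/2)$. The angle $\beta\in(-\pi p,\pi q)$ increases with $V$ and has the same sign. For $u>0$ we have $V(-u)>V(0)\geq0$ and $V(-u)>V(u)$, whence $\beta(-u)>\max\{0,\beta(u)\}$. Moreover,
$$\tfrac12\left(V(-u)+V(u)\right)=q\cosh pu-p\cosh qu\leq1-2p\leq E\cos\pi p\,,$$
because the left hand side is non-increasing for $u>0$. Therefore,
\begin{equation}\label{R}
R(-u)^2-R(u)^2=\left(V(-u)-V(u)\right)\left(V(-u)+V(u)-2E\cos\pi p\right)\leq0\,.
\end{equation}
These inequalities give $k(-u)>k(u)$, and so \eqref{Iprime} is positive. The upper bound follows from $R\geq E\sin\pi p$ and $-\sin(\pi p/2)<\sin(\beta/2)<\cos(\pi p/2)$. \hfill$\square$

\begin{prop}\label{twist} If $p\in(0,1)$, then $\Lambda_p'<0$ and the image of $\Lambda_p$ is $(\pi,\sqrt2\,\pi)$. If $p=2$, then $\Lambda_p'>0$ and the image of $\Lambda_p$ is $(-2\pi,0)$.
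\end{prop}
\textit{Proof.} Let $p\in(0,1)$. The sign of $\Lambda_p'$ comes from \eqref{area} and Lemma \ref{contour}. As $a\to a_*$, we have $\psi'\to1/\sqrt q$, and so $\Lambda_p\to\sqrt2\,\pi$ by \eqref{limit}. As $a\to\infty$, the positive decreasing function $\Xi_p$ stays bounded, $x_-\to0$, $x_+\to1$, and $y\to0$ for each fixed $x$. Dominated convergence in \eqref{area} gives $\Lambda_p\to\pi$.

For $p=2$, the substitution $\kappa=\alpha\sin t$ gives
$$\Xi_2=\int_0^{2\pi}\frac{2\alpha^2\sin^2t}{\sqrt{4+\alpha^2(1+\sin^2t)}}\,dt\,.$$
Hence $\Xi_2'>0$, and $\Xi_2/\sqrt a$ tends to zero at both ends of $(0,\infty)$. Since $x_\pm=\pm2/\sqrt{\alpha^2+4}$ and $|y|\leq\alpha/2$, the limits $-2\pi$ and $0$ follow from \eqref{area}. \hfill$\square$
\\

The point $\gamma_a(s+\varrho)$ is obtained by rotating $\gamma_a(s)$ about $\be$ through the angle $\Lambda_p(a)$. Thus $\gamma_a$ closes up after $m$ periods if and only if $m|\Lambda_p(a)|=2\pi n$ for some natural number $n$, and Proposition \ref{twist} has the following consequence.

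\begin{thm}\label{classification} Up to isometries, the closed $p$-elastic curves with non-constant curvature, multiple covers included, are in one-to-one correspondence with the pairs of natural numbers $(n,m)$ such that
$$m<2n<\sqrt2\,m\quad\text{if }p\in(0,1)\,,\qquad\qquad0<n<m\quad\text{if }p=2\,.$$
The corresponding curve $\gamma_{n,m}$ winds $n$ times around its axis in $m$ periods of its curvature, and it is traversed $\gcd(n,m)$ times.
\end{thm}

\section{Index of Closed $p$-Elastic Curves}

Let $\gamma$ be a $p$-elastic curve, and denote by $\delta_\phi$ the derivative in the direction $\phi N$. The \emph{Jacobi operator} $\cL\phi:=\delta_\phi\cE$ is formally self-adjoint of order four, with leading coefficient $p(p-1)\kappa^{p-2}$. If $\gamma$ is closed, then
$$\delta^2\Th_p(\gamma)[\phi]=\int_\gamma\phi\,\cL\phi\,ds\,.$$
Put $\varepsilon:=\sgn(p-1)$. On a closed curve, $\varepsilon\cL$ has a discrete spectrum which tends to $+\infty$. We denote by $\ind(\gamma)$ the number of its negative eigenvalues, and call the dimension of its kernel the \emph{nullity}. For $p=2$, $\ind(\gamma)$ is the Morse index of $\Th_2$. For $p\in(0,1)$, it is the Morse index of $-\Th_p$, that is, the largest dimension of a space on which $\delta^2\Th_p$ is positive definite. In this case the Morse index of $\Th_p$ itself is infinite.

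We start with circles, for which a Fourier expansion suffices (cf. \cite{AGM,LS}).

\begin{prop}\label{circles} For $p\in(0,1)$, the $k$-fold covered $p$-elastic circle has $\ind=2(\lfloor\sqrt2\,k\rfloor-k)$ and nullity two.
\end{prop}
\textit{Proof.} From $\delta_\phi\kappa=\phi''+(\kappa^2+1)\phi$, the Jacobi operators of the constant solutions in \eqref{limit} are
\begin{equation}\label{L0}
\varepsilon\cL=pq\,\kappa^{p-2}\left(\partial_s^2+\frac1q\right)\left(\partial_s^2+\frac2q\right)\quad\text{if }p\in(0,1)\,,\qquad\varepsilon\cL=2\left(\partial_s^2+1\right)^2\quad\text{if }p=2\,.
\end{equation}
On a circle of length $2\pi k\sqrt q$, the first operator has the eigenvalues $\kappa^p(j^2/k^2-1)(j^2/k^2-2)$, $j\in\mathbb{Z}$. They are negative for $k<|j|<\sqrt2\,k$ and vanish for $j=\pm k$. \hfill$\square$
\\

For non-constant curvature we follow the idea of Bott's iteration formula \cite{Bo} and decompose $\cL$ according to the symmetry of $\gamma_a$. If $p\in(0,1)$, let $\ell:=\varrho$ and let $M$ be the rotation about $\be$ through $\Lambda_p$. If $p=2$, then $\kappa(s+\varrho/2)=-\kappa(s)$. In this case let $\ell:=\varrho/2$, and let $M$ be the rotation through $\Lambda_p/2$ followed by the reflection in $\be^\perp$. In both cases,
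\begin{equation}\label{symmetry}
\gamma_a(s+\ell)=M\gamma_a(s)\,,\qquad N(s+\ell)=(\det M)\,MN(s)\,.
\end{equation}
Hence $\cL$ commutes with the operator $(S\phi)(s):=(\det M)\,\phi(s+\ell)$. We also put
$$\theta_0:=\frac\ell\varrho\left(2\pi-|\Lambda_p(a)|\right),\qquad\tau:=\frac\ell\varrho\,\Lambda_p'(a)\,.$$
By Proposition \ref{twist},
\begin{equation}\label{signs}
0<\theta_0<\pi\,,\qquad\varepsilon\tau>0\,.
\end{equation}

\begin{lem}\label{Jacobi} The complex solutions of $\cL\phi=0$ on $\mathbb{R}$ have a basis $z,\eta,\zeta,\bar\zeta$, where $\eta:=\langle\partial_a\gamma_a,N\rangle$, such that
$$Sz=z\,,\qquad S\eta=\eta-\tau z\,,\qquad S\zeta=e^{i\theta_0}\zeta\,,\qquad S\bar\zeta=e^{-i\theta_0}\bar\zeta\,.$$
\end{lem}
\textit{Proof.} The normal component of a variation through $p$-elastic curves solves $\cL\phi=0$. This applies to $\eta$ and to $\langle T,\mathbf{v}\rangle=-\langle\mathbf{v}\times\gamma,N\rangle$ for every $\mathbf{v}\in\mathbb{R}^3$. We have $S\langle T,\mathbf{v}\rangle=\langle(\det M)MT,\mathbf{v}\rangle$, and $(\det M)M$ is a rotation about $\be$ through $\pm\theta_0$. Taking $\mathbf{v}=\be$ gives $z$. A suitable orthonormal basis of $\be^\perp$ gives $\zeta=\langle T,\mathbf{v}_1\rangle+i\langle T,\mathbf{v}_2\rangle$. Neither function vanishes identically, since $x$ is periodic and not constant.

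Differentiating the first identity in \eqref{symmetry} with respect to $a$, we get
$$(\partial_a\gamma_a)(s+\ell)+\ell'(a)\,T(s+\ell)=M\partial_a\gamma_a(s)+\tau\,\be\times\gamma_a(s+\ell)\,.$$
The normal component of this equation is $S\eta=\eta-\tau z$. By \eqref{signs}, the four relations imply that the four solutions are linearly independent. \hfill$\square$
\\

For $\theta\in\mathbb{R}/2\pi\mathbb{Z}$, let $\cL_\theta$ be the restriction of $\varepsilon\cL$ to the functions with $S\phi=e^{i\theta}\phi$. It is self-adjoint in $L^2(0,\ell)$ and bounded below, with compact resolvent. After rescaling $s$ and conjugating by an exponential, all these operators have the same domain. Thus their eigenvalues depend continuously on $(a,\theta)$, up to and including $a=a_*$, while a simple eigenvalue and a corresponding eigenfunction depend analytically on $\theta$ (see Chapter VII of \cite{K}). Complex conjugation shows that $\cL_\theta$ and $\cL_{-\theta}$ have the same spectrum. By Lemma \ref{Jacobi}, for $a>a_*$ the kernel of $\cL_\theta$ is one-dimensional if $\theta=0,\pm\theta_0$, and trivial otherwise.

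\begin{lem}\label{Bott} Let $a>a_*$. The number $\nu(\theta)$ of negative eigenvalues of $\cL_\theta$ is one if $|\theta|<\theta_0$, and zero if $\theta_0\leq|\theta|\leq\pi$.
\end{lem}
\textit{Proof.} The function $\nu$ is even, and it is constant on $(0,\theta_0)$ and on $(\theta_0,\pi]$.

We first take $\theta=\pi$ and $a=a_*$. By \eqref{limit}, the eigenfunctions of \eqref{L0} are $e^{i\omega s}$, where $q\omega^2\in\{1/2,9/2,25/2,\ldots\}$ if $p\in(0,1)$, and $\omega\in2\mathbb{Z}$ if $p=2$. All the eigenvalues are then positive. Since $\cL_\pi$ has trivial kernel for every $a>a_*$, it remains positive. Hence $\nu=0$ on $(\theta_0,\pi]$, and also at $\theta_0$ by continuity.

Next, let $\lambda(\theta)$ be the eigenvalue which vanishes at $\theta_0$, with eigenfunction $u_\theta$, and let $\dot u$ be the derivative of $u_\theta$ with respect to $\theta$ at $\theta_0$. If $\lambda'(\theta_0)=0$, then $\cL\dot u=0$ and $S\dot u=e^{i\theta_0}(\dot u+iu_{\theta_0})$. This is impossible, because $e^{i\theta_0}$ is an algebraically simple eigenvalue of $S$ on the space of Lemma \ref{Jacobi}. Thus $\lambda$ changes sign at $\theta_0$, and $\nu=1$ on $(0,\theta_0)$.

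It remains to compute $\nu(0)$, and here the sign of $\tau$ enters. Define the third order linear operator
$$\cR\phi:=\delta_\phi|\cP|=\langle\delta_\phi\cP,\be\rangle\,.$$
It satisfies
$$(\cR\phi)'=z\,\cL\phi\,,\qquad(\cR\phi)(s+\ell)=(\cR S\phi)(s)\,,\qquad\cR z=0\,,\qquad\cR\eta=\frac1{2\sqrt a}\,.$$
The first identity is the linearization of \eqref{Noether}. The next two hold because $|\cP|$ is invariant under $M$ and under rotations, and the last because $|\cP|\equiv\sqrt a$ along $\gamma_a$.

Let now $\lambda(\theta)$ be the eigenvalue which vanishes at $\theta=0$, with eigenfunction $u_\theta$ such that $u_0=z$. Since $\lambda$ is even, the derivative $\dot u$ at $\theta=0$ satisfies $\cL\dot u=0$ and $S\dot u=\dot u+iz$. By Lemma \ref{Jacobi}, $\dot u+i\eta/\tau$ is a multiple of $z$, so $\cR\dot u=-i/(2\tau\sqrt a)$. Consequently,
$$\lambda(\theta)\int_0^\ell z\,u_\theta\,ds=\varepsilon\int_0^\ell(\cR u_\theta)'\,ds=\varepsilon\left(e^{i\theta}-1\right)(\cR u_\theta)(0)=\frac{\varepsilon\,\theta^2}{2\tau\sqrt a}+O(\theta^3)\,.$$
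By \eqref{signs}, $\lambda(\theta)>0$ for small $\theta\neq0$. The other eigenvalues keep their signs near $\theta=0$, and so $\nu(0)=1$. \hfill$\square$
\\

We can now prove the main result.

\begin{thm}\label{index} Let $p\in\mathbb{R}$ and let $\gamma$ be a closed $p$-elastic curve in $\mathbb{S}^2$ with non-constant curvature, so that $p\in(0,1)\cup\{2\}$ and $\gamma=\gamma_{n,m}$ as in Theorem \ref{classification}. Then
$$\ind(\gamma_{n,m})=2(m-n)-1\,.$$
The nullity of $\gamma_{n,m}$ is three, and all its null directions are induced by rotations of $\mathbb{S}^2$.
\end{thm}
\textit{Proof.} Put $d:=m\varrho/\ell$. Then $S^d$ is the translation by the length of $\gamma_{n,m}$. The complex functions on $\gamma_{n,m}$ therefore split into the mutually orthogonal eigenspaces of $S$, and $\varepsilon\cL$ is the direct sum of the operators $\cL_{2\pi j/d}$, $-d/2<j\leq d/2$. From $|\Lambda_p|=2\pi n/m$ we get $\theta_0=2\pi(m-n)/d$. By Lemma \ref{Bott}, there is one negative eigenvalue for each $j$ with $|j|<m-n$, and there are no others. The kernel comes from $j=0,\pm(m-n)$ and is spanned by $z$, $\zeta$ and $\bar\zeta$. \hfill$\square$

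\begin{cor}\label{extrema} Let $p\in(0,1)$. On the space of closed convex curves with the $\mathcal{C}^2$ topology, $\Th_p$ has no local minima. Its local maxima are precisely the once and twice covered $p$-elastic circles.
\end{cor}
\textit{Proof.} The second variation takes negative values at every closed critical curve. By Proposition \ref{circles} and Theorem \ref{index}, it also takes positive values, except at the two circles in the statement. At these circles the kernel is induced by rotations. Hence, after a rotation, any nearby curve is the normal graph of a function $\phi$ orthogonal to the kernel. For such $\phi$ we have $\delta^2\Th_p[\phi]\leq-c\|\phi\|_{H^2}^2$ with $c>0$, while the remainder in Taylor's formula is $O(\|\phi\|_{\mathcal{C}^2}\|\phi\|^2_{H^2})$. \hfill$\square$

\section{Maximizers Among Simple Curves}

Multiple covers show that $\Th_p$ is unbounded on closed convex curves, so the question of absolute maximizers is posed for simple ones. We call a smooth simple closed convex curve an \emph{oval}. An oval bounds a convex body contained in an open hemisphere. Its length is less than $2\pi$, and $\Th_1=2\pi-A$ by the Gauss-Bonnet Theorem, where $A$ is the area of that body. We refer to \cite{S} for the standard facts on convex bodies used below.

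Everything will be reduced to the exponent $p=1/3$, and the main step is the existence of a smooth maximizer.

\begin{lem}\label{existence} For every $A\in(0,2\pi)$, the supremum $\Omega(A)$ of $\Th_{1/3}$ over the ovals enclosing the area $A$ is attained by an oval.
\end{lem}
\textit{Proof.} On any arc of an oval, H\"older's inequality gives
\begin{equation}\label{Holder}
\int\kappa^{1/3}\,ds\leq\left(\int\kappa\,ds\right)^{1/3}\left(\int ds\right)^{2/3}.
\end{equation}
In particular, $0<\Omega(A)\leq2\pi$. Let $K_j$ be the bodies bounded by a maximizing sequence. After passing to a subsequence, they converge in the Hausdorff metric to a convex set $K$ of area $A$. This set either lies in an open hemisphere or is a lune.

Suppose that $K$ is a lune. By the monotonicity of the perimeter of convex sets, the part of $\partial K_j$ within distance $\delta$ of the two vertices has length at most $4\pi\delta$. The rest of $\partial K_j$ has total curvature tending to zero. Indeed, in gnomonic charts it is locally the graph of a convex function tending to zero, and the derivatives of such functions tend to zero locally uniformly. Applying \eqref{Holder} to both parts, we get $\Omega(A)=O(\delta^{2/3})$ for all small $\delta$, which is absurd. Thus $K$ lies in an open hemisphere, which we identify with $\mathbb{R}^2$ by gnomonic projection.

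\emph{The limit is a maximizer.} In the rest of this proof, primes denote derivatives with respect to the normal angle $\vartheta\in\mathbb{R}/2\pi\mathbb{Z}$. A planar convex body has a Lipschitz support function $h(\vartheta)$, and $\mu:=h''+h$ is a non-negative measure. Write $\mu=f\,d\vartheta+\mu_s$ with $\mu_s$ singular, and define
$$W:=\frac{1}{\sqrt{1+h^2+(h')^2}}\,,\qquad F(h):=\int f^{2/3}\,W\,d\vartheta\,,\qquad B(h):=\int\frac{d\vartheta}{(1+h^2)\,W}\,.$$
For an oval with projection $X(\vartheta)$ we have $\gamma=W\,(X,1)$ and $N=(-\cos\vartheta,-\sin\vartheta,h)/\sqrt{1+h^2}$. Since $\kappa^{1/3}ds=\det(\gamma,\gamma',\gamma'')^{1/3}d\vartheta$ and $\kappa\,ds=|N'|\,d\vartheta$, it follows that $F=\Th_{1/3}$ and $B=\Th_1$. When convex bodies converge, $h$ converges uniformly, $h'$ converges boundedly almost everywhere, and $\mu$ converges weakly. In particular, $2\pi-B(h)$ is the spherical area of any convex body.

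Every convex body of area $A$ satisfies
\begin{equation}\label{relaxed}
F(h)\leq\Omega(A)\,.
\end{equation}
To see this, convolve $h$ with the Poisson kernel and restore the area by a dilation. This produces ovals whose densities converge to $f$ almost everywhere, and Fatou's Lemma applies.

From now on $h$ is the support function of $K$. We obtain upper semicontinuity by treating $F$ as an infimum, following Lutwak \cite{Lu}. For every continuous $g>0$, the inequality $f^{2/3}W\leq\frac23gf+\frac13W^3g^{-2}$, applied to $K_j$, gives in the limit
$$\Omega(A)\leq\frac23\int g\,d\mu+\frac13\int W^3g^{-2}\,d\vartheta\,.$$
By approximation in $L^1(\mu+d\vartheta)$, this holds for every Borel function $g$ with values in $[\delta,1/\delta]$. Fix a Lebesgue null set $Z$ which carries $\mu_s$. Take $g=\delta$ on $Z$, and let $g$ be the truncation of $Wf^{-1/3}$ to $[\delta,1/\delta]$ elsewhere. Letting $\delta\to0$, we conclude that $\Omega(A)\leq F(h)$. Thus equality holds in \eqref{relaxed}.

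\emph{The variational inequality.} Let $\xi$ be a finite signed measure which annihilates $\cos\vartheta$ and $\sin\vartheta$ and satisfies $\xi\geq-C\mu$ for some constant $C$. Denote by $g$ the density of its absolutely continuous part, and let $\varphi$ be any periodic solution of $\varphi''+\varphi=\xi$. Then $\varphi$ is Lipschitz, and $h+t\varphi$ is a support function for small $t\geq0$.

Let $h_0$ be the support function of $K$ with respect to an interior point. The functional $B$ is smooth on Lipschitz functions, and $dB_h(h_0)\neq0$ because dilations increase the area to first order. Hence there is a smooth function $b(t)$, with $b(0)=0$ and $b'(0)=-dB_h(\varphi)/dB_h(h_0)$, such that $h+t\varphi+b(t)h_0$ defines a convex body of area $A$. The right derivative of $F$ along this family is non-positive at $t=0$. The difference quotients of the concave function $t\mapsto(f+tg)^{2/3}$ converge monotonically, so we obtain
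\begin{equation}\label{varineq}
\frac23\int f^{-1/3}\,Wg\,d\vartheta\leq\int f^{2/3}\,W^3\left(h\varphi+h'\varphi'\right)d\vartheta+\lambda\,dB_h(\varphi)\,,
\end{equation}
with a constant $\lambda$ independent of $\varphi$. Where $f=0$, the integrand on the left is $+\infty$ if $g>0$, and $0$ if $g=0$.

The right hand side of \eqref{varineq} is $\int(D_0\varphi+D_1\varphi')\,d\vartheta$, where $D_i=f^{2/3}\,b_i(h,h')+c_i(h,h')$ for smooth functions $b_i$ and $c_i$. Taking $\xi=0$ shows that it vanishes for $\varphi=\cos\vartheta,\sin\vartheta$. Therefore, the equation
\begin{equation}\label{G}
G''+G=D_0-D_1'
\end{equation}
has a periodic distributional solution. Since $D_0$ and $D_1$ are integrable, $G$ and $G'+D_1$ are absolutely continuous, and the right hand side of \eqref{varineq} equals $\int G\,d\xi$.

\emph{Regularity.} Put $G_0:=\frac23f^{-1/3}W$ outside $Z$ and $G_0:=0$ on $Z$, so that $G_0\in L^1(\mu)$. Taking $\xi=\pm\omega\mu$ in \eqref{varineq}, we find that $\int(G-G_0)\,\omega\,d\mu=0$ for every bounded $\omega$ which is $\mu$-orthogonal to $\cos\vartheta$ and $\sin\vartheta$. After adding a combination of these two functions to $G$, we may thus assume that $G=G_0$ holds $\mu$-almost everywhere.

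Since $K$ has interior points, $\cos\vartheta$ and $\sin\vartheta$ are independent in $L^2(\mu)$. Hence, for any bounded $g_1\geq0$, there is a bounded $\omega$ such that $\xi=g_1\,d\vartheta+\omega\mu$ is allowed in \eqref{varineq}. The terms containing $\omega$ cancel, and we deduce that $G_0\leq G$ Lebesgue almost everywhere. It follows that $f>0$ and $G=G_0$ almost everywhere, that is,
\begin{equation}\label{f}
f=\left(\frac{2W}{3G}\right)^3.
\end{equation}
As $G'+D_1$ is bounded, we now have $|G'|\leq C(1+G^{-2})$, so $G^3$ is Lipschitz. If $G$ had a zero, \eqref{f} would not be integrable. Therefore $G>0$ everywhere, and $\mu_s=0$ because $G$ vanishes $\mu_s$-almost everywhere.

By \eqref{f}, $f$ is bounded, so $h\in\mathcal{C}^1$. Then $f$ is continuous and positive, so $h\in\mathcal{C}^2$. Finally, if $h\in\mathcal{C}^k$ with $k\geq2$, then \eqref{G} gives $G\in\mathcal{C}^{k-1}$ and \eqref{f} gives $h\in\mathcal{C}^{k+1}$. Hence $\partial K$ is an oval. \hfill$\square$
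\\

The critical curves of this constrained problem were also studied in \cite{YQ}. They turn out to be trajectories of a spherical pendulum, and the estimate in the next proof is the classical lower bound of Puiseux \cite{Pu} for its apsidal angle.

\begin{lem}\label{pendulum} An oval which is critical for $\Th_{1/3}$ among ovals enclosing the same area is a circle.
\end{lem}
\textit{Proof.} Criticality means that $\cE+\lambda=0$ for a constant $\lambda$. By \eqref{Noether}, $\cP+\lambda\gamma=c\,\be$ for a constant $c>0$ and a fixed unit vector $\be$. The functions $x=\langle\gamma,\be\rangle$ and $y=\langle N,\be\rangle$ are now
$$x=x_0+\frac{\kappa^{-2/3}}{3c}\,,\qquad y=\frac{2\kappa^{1/3}}{3c}\,,\qquad\text{where}\quad x_0:=\frac\lambda c\,.$$
Thus $|x|<1$, the product $C:=y^2(x-x_0)$ is a positive constant, and
$$(x-x_0)(x')^2=Q(x):=(1-x^2)(x-x_0)-C\,.$$
Suppose that $\kappa$ is not constant. Then $x$ oscillates between two roots $x_-<x_+$ of $Q$, and $Q=(x_+-x)(x-x_-)(x+b)$ for some $b$. Evaluating at $x=1$ gives $C=(1-x_+)(1-x_-)(1+b)$. By \eqref{psi}, the longitude increases in one period of $\kappa$ by
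$$2\int_{x_-}^{x_+}\frac{\sqrt C\,dx}{(1-x^2)\sqrt{Q(x)}}>\sqrt{\frac C{1+b}}\int_{x_-}^{x_+}\frac{dx}{(1-x)\sqrt{(x_+-x)(x-x_-)}}=\pi\,.$$
The Four Vertex Theorem holds in $\mathbb{S}^2$ by stereographic projection, so the oval contains at least two periods. It therefore winds more than once around the axis, which is impossible for a simple curve. \hfill$\square$

\begin{thm}\label{sharp} Let $\gamma$ be an oval of length $L$ enclosing the area $A$. Then:
\begin{enumerate}[(i)]
\item $\Th_p(\gamma)\leq(2\pi-A)^p\left(A(4\pi-A)\right)^{(1-p)/2}$ for every $p\in[1/3,1)$.
\item $\Th_p(\gamma)\leq L^{1-p}\left(4\pi^2-L^2\right)^{p/2}$ for every $p\in(0,2/3]$.
\item $\Th_p(\gamma)\leq2\pi\sqrt{p^p(1-p)^{1-p}}$ for every $p\in(0,1)$.
\end{enumerate}
Equality holds in (i) and (ii) precisely for circles, and in (iii) precisely for the $p$-elastic circle. Neither (i) nor (ii) extends to any other $p\in(0,1)$.
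\end{thm}
\textit{Proof.} A circle of geodesic radius $\rho$ has $A=2\pi(1-\cos\rho)$, $L=2\pi\sin\rho$ and $\Th_p=2\pi\cos^p\rho\,\sin^q\rho$. Thus the right hand sides of (i) and (ii) are the energies of the circles with the same area and the same length, respectively.

For $p=1/3$, assertion (i) and its equality case follow from Lemmas \ref{existence} and \ref{pendulum}. For $p\in(1/3,1)$, they follow from H\"older's inequality
$$\Th_p\leq\Th_{1/3}^{3q/2}\,\Th_1^{1-3q/2}\,.$$
The polar curve $s\mapsto N(s)$ is an oval with arc length element $\kappa\,ds$ and curvature $1/\kappa$. It encloses the area $2\pi-L$ and satisfies $\Th_q(N)=\Th_p(\gamma)$. Hence (ii) is assertion (i) for the polar curve and the exponent $q$. Every $p\in(0,1)$ is covered by (i) or (ii), and $\cos^p\rho\,\sin^q\rho$ is maximal exactly when $\cos^2\rho=p$. This proves (iii).

Finally, let $p<1/3$. A Euclidean ellipse with semiaxes $t$ and $1/t$ has area $\pi$ and $\int\kappa^p\,ds\geq c\,t^{1-3p}$ for some $c>0$. Fix $t$ so large that this integral exceeds $2\pi$, scale the ellipse by $\delta$, and lift it to $\mathbb{S}^2$ by gnomonic projection. As $\delta\to0$, the two sides of (i) are asymptotic to $\delta^q\int\kappa^p\,ds$ and $2\pi\delta^q$, so (i) fails. By polarity, (ii) fails for $p>2/3$. \hfill$\square$

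\begin{rem}\label{bodies} Assertion (i) and its equality case hold for every convex body in an open hemisphere, with $\kappa$ defined almost everywhere. Indeed, the planar arc length and the normal angle are inverse monotone functions. Changing variables on the set where their derivatives are finite and positive gives $\int\kappa^{1/3}ds=F(h)$. Now \eqref{relaxed} applies, and the proof of Lemma \ref{existence} shows that any body attaining equality is bounded by an oval. The exponents $p>1/3$ follow as before, since $\int\kappa\,ds\leq2\pi-A$. The $L_t$-floating area of \cite{BW2} is $\Th_p$ with $p=t/(t+2)$, so this proves the conjecture of Besau and Werner in $\mathbb{S}^2$ for all $t\geq1$.
\end{rem}

\section*{Appendix A. Variation Through Parallel Curves}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Let $p\in(0,1)$. The instability theorem of \cite{GPT} rests on the function $\Upsilon_p(a)$, the second variation of the energy of half a period of $\gamma_a$ in the direction $N$. One period of the parallel curve $\cos t\,\gamma_a+\sin t\,N$ has energy $\int_0^\varrho(\cos t-\kappa\sin t)^q(\sin t+\kappa\cos t)^p\,ds$. Differentiating twice at $t=0$, we obtain
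\begin{equation}\label{Upsilon}
2\Upsilon_p(a)=-\int_0^\varrho\kappa^p\left(1+pq\left(\kappa+\kappa^{-1}\right)^2\right)ds\,,
\end{equation}
which is clearly negative. The following result confirms the monotonicity conjectured in Section 4 of \cite{GPT}.

\begin{thm} For every $p\in(0,1)$ and $a>a_*$, we have $\Upsilon_p'(a)<0$.
\end{thm}
\textit{Proof.} Put $H(w):=q^2e^{w/2}-p^2e^{-w/2}$. Then
$$\left(1+pq\left(\kappa+\kappa^{-1}\right)^2\right)e^{(q-p)w/2}=2e^{(q-p)w/2}+\frac{H\,U'}{pq}\,.$$
Using \eqref{I} in \eqref{Upsilon} and integrating by parts, we see that $-\Upsilon_p$ is a positive constant multiple of $2pq\,I(E)+2\int_{w_-}^{w_+}H'\sqrt{E-U}\,dw$. The derivative of this expression with respect to $E$ is
\begin{equation}\label{twoterms}
2pq\,I'(E)+\frac12\int_{w_-}^{w_+}\frac{q^2e^{w/2}+p^2e^{-w/2}}{\sqrt{E-U}}\,dw\,.
\end{equation}
Since $y^2\leq1-x^2$, Proposition \ref{twist} gives
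$$\pi<\Lambda_p\leq\int_0^\varrho\frac{ds}y=\sqrt{pqE}\int_{w_-}^{w_+}\frac{e^{w/2}}{\sqrt{E-U}}\,dw\,.$$
Interchanging $p$ and $q$ gives the same bound with $e^{-w/2}$ in place of $e^{w/2}$. As $p^2+q^2\geq1/2$, the second term in \eqref{twoterms} exceeds $\pi/(4\sqrt{pqE})$. On the other hand, Lemma \ref{contour} and the elementary inequalities $pq\leq1/4$ and $\sin\pi p\geq\pi pq$ give
$$|2pq\,I'(E)|\leq\sqrt{\frac{1/4+1/\pi}{pqE}}\,.$$
Since $1/4+1/\pi<\pi^2/16$, the expression \eqref{twoterms} is positive. \hfill$\square$

\section*{Appendix B. Application to the Hyperbolic Plane}
\setcounter{thm}{0}
\renewcommand{\thethm}{B.\arabic{thm}}

Let $p>1$ and $r:=p-1$. We consider convex curves in the hyperboloid model of $\mathbb{H}^2$, where $T'=\gamma+\kappa N$. The identity $\cP'=\cE\,T$ now holds with
$$\cE=p\left(\kappa^r\right)''+r\kappa^{p+1}-p\,\kappa^r\,,\qquad\cP=-p\,\kappa^r\gamma+p\left(\kappa^r\right)'T-r\kappa^pN\,.$$
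For a $p$-elastic curve, put $a:=-\langle\cP,\cP\rangle$, $a_*:=p^pr^{-r}$, $E:=a/a_*$ and $\kappa^2=(p/r)e^w$. Then
$$p^2\left((\kappa^r)'\right)^2=a_*\left(U(w)-E\right),\qquad U(w):=p\,e^{rw}-r\,e^{pw}\,.$$
This function $U$ increases from $0$ to $U(0)=1$ and then decreases to $-\infty$. Hence the curvature is periodic and non-constant exactly when $0<E<1$.

Let $\be:=-\cP/\sqrt a\in\mathbb{H}^2$, $x:=-\langle\gamma,\be\rangle=p\kappa^r/\sqrt a$, $y:=\langle N,\be\rangle=r\kappa^p/\sqrt a$ and $z:=\langle T,\be\rangle=-x'$. Then $x^2-y^2-z^2=1$, the rotations about $\be$ are again generated by $yT-zN$, and $\psi'=y/(x^2-1)$. The computations of Proposition \ref{relation} and \eqref{I} give
$$\Lambda_p=\frac{\Xi_p}{\sqrt a}-2\int_{x_-}^{x_+}\arccos\frac y{\sqrt{x^2-1}}\,dx\,,\qquad\Lambda_p'=\frac{\Xi_p'}{\sqrt a}\,,$$
$$\Xi_p=\sqrt{a_*pr}\;I(E)\,,\qquad I(E):=\int_{w_-}^{w_+}\frac{e^{(p+r)w/2}}{\sqrt{U-E}}\,dw\,.$$

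\begin{lem}\label{hyptwist} For every $p>1$, we have $\Lambda_p'>0$ on $(0,a_*)$, and the image of $\Lambda_p$ is $(\pi,\sqrt2\,\pi)$.
\end{lem}
\textit{Proof.} If $U$ is real at $w=u+iv$, then
\begin{equation}\label{real}
U\sin pv=p\,e^{ru}\sin v\,,\qquad U\sin rv=r\,e^{pu}\sin v\,.
\end{equation}
For $r\leq1$, let $\Gamma:=\mathbb{R}+i\pi$. For $r>1$, let $\Gamma$ be the curve $e^u=p\sin rv/(r\sin pv)$, $\pi/r<v<2\pi/p$, which also runs from $u=-\infty$ to $u=+\infty$. Along the latter curve $U$ is real and $U'\neq0$, so $U$ decreases from $0$ to $-\infty$ by \eqref{real}.

Between $\mathbb{R}$ and $\Gamma$ we have $0<v<\min\{\pi,2\pi/p\}$. Suppose that $U$ is real at such a point. If $U\leq0$, then \eqref{real} forces $r>1$ and $w\in\Gamma$, which is excluded. If $U>0$, then $pv<\pi$, and eliminating $u$ from \eqref{real} gives
$$U=\left(\frac{p\sin v}{\sin pv}\right)^p\left(\frac{r\sin v}{\sin rv}\right)^{-r}>\frac{p\sin v}{\sin pv}>1\,.$$
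Thus the principal branch of $(U-E)^{-1/2}$ is holomorphic between $\mathbb{R}$ and $\Gamma$.

We write $I$ as the real part of the integral along a fixed path in this region, joining a real point to the left of $w_-$ to a real point to the right of $w_+$, and differentiate with respect to $E$. The new integrand is purely imaginary on $\mathbb{R}\setminus[w_-,w_+]$ and decays exponentially, so the path may be replaced by $\Gamma$. Since $U'=-2pr\,e^{(p+r)w/2}\sinh(w/2)$, the result is
$$2pr\,I'(E)=\re\int_\Gamma\frac{d\left((U-E)^{-1/2}\right)}{\sinh(w/2)}\,.$$

Let $r>1$. Then $\im U>0$ just below $\Gamma$, so $(U-E)^{-1/2}=-i(E-U)^{-1/2}$ on $\Gamma$. The integral becomes $\int_\Gamma\im\left(1/\sinh(w/2)\right)d\left((E-U)^{-1/2}\right)$. Both factors are negative, and hence $I'>0$.

Let $r\leq1$. On $\Gamma$ we have $U-E=e^{i\pi r}V-E=:Re^{i\beta}$, where $V(u):=p\,e^{ru}+r\,e^{pu}$ is increasing and $\beta(u)\in[\pi r,\pi]$ is non-increasing. With $k:=R^{-1/2}\sin(\beta/2)$, an integration by parts gives
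$$2pr\,I'(E)=\int_0^\infty\left(k(-u)-k(u)\right)d\sigma(u)\,.$$
Since $V(u)+V(-u)\geq2(p+r)>2E$, the factorization in \eqref{R}, with $\cos\pi r$ in place of $\cos\pi p$, shows that $R(-u)<R(u)$ for $u>0$. Thus $k(-u)>k(u)$, and again $I'>0$.

As $a\to a_*$, we have $\varrho\to\pi\sqrt{2r}$ and $\psi'\to1/\sqrt r$, so $\Lambda_p\to\sqrt2\,\pi$. For the other limit, note that $y$ is a constant multiple of $a^{1/(2r)}x^{p/r}$. With $t:=y/\sqrt{x^2-1}$, which equals one at $x_\pm$,
$$d\psi=\frac{t\,|dx|}{(x^2-1)\sqrt{1-t^2}}=\frac{rx}{|x^2-p|}\,\frac{|dt|}{\sqrt{1-t^2}}\,.$$
Fix a small $\delta>0$ and let $a\to0$. On $[1+\delta,1/\delta]$ the function $t$ tends to zero uniformly, so this interval contributes $o(1)$ to $\Lambda_p/2$. By the second expression, $[x_-,1+\delta]$ contributes $\pi/2+O(\delta)+o(1)$ and $[1/\delta,x_+]$ contributes $O(\delta)$. Hence $\Lambda_p\to\pi$. \hfill$\square$

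\begin{thm} Let $p>1$. Up to isometries, the closed convex $p$-elastic curves in $\mathbb{H}^2$ with non-constant curvature, multiple covers included, are in one-to-one correspondence with the pairs of natural numbers satisfying $m<2n<\sqrt2\,m$. The curve $\gamma_{n,m}$ has Morse index $2(m-n)-1$ and nullity three.
\end{thm}
\textit{Proof.} The classification follows from Lemma \ref{hyptwist}. For the index we repeat Section 4 with $\varepsilon=1$, $\ell=\varrho$, and $M$ the rotation about $\be$ through $\Lambda_p$. The inequalities \eqref{signs} hold by Lemma \ref{hyptwist}. The normal components of the Killing fields are again the functions $\langle T,\mathbf{v}\rangle$, and $\cR\phi:=\langle\delta_\phi\cP,\be\rangle=\delta_\phi\sqrt{-\langle\cP,\cP\rangle}$ satisfies the same four identities as before. Finally, at $a=a_*$,
$$\cL=pr\,\kappa^{p-2}\left(\partial_s^2+\frac1r\right)\left(\partial_s^2+\frac2r\right),\qquad\varrho=\pi\sqrt{2r}\,,$$
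so $\cL_\pi$ is positive there. The proofs of Lemmas \ref{Jacobi} and \ref{Bott} and of Theorem \ref{index} now apply without change. \hfill$\square$

\end{document}
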